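\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{tw}{\textsc{Theorem}}[section]
\newtheorem{wn}[tw]{\textsc{Corollary}}
\newtheorem{lem}[tw]{\textsc{Lemma}}
\newtheorem{prop}[tw]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{df}[tw]{\textsc{Definition}}
\numberwithin{equation}{section}

\begin{document}
\title{L\^e numbers and Newton diagram without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend theorems of Kouchnirenko, Oka and Varchenko to convenient function germs with an arbitrary critical locus. A multiplicity built like the L\^e numbers is always at least the normalized volume under the Newton diagram. We characterize the case of equality, and show that in this case the Newton principal part determines the Milnor fibration and gives the monodromy zeta function. We also prove sharp inequalities between the L\^e numbers and the weights of a function. As a corollary, the Milnor--Orlik number bounds the total reduced Betti number of the Milnor fibre of every weighted homogeneous polynomial with weights at most $1/2$.
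\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\cc^n,0)\to(\cc,0)$ be a convenient analytic function with Newton diagram $\Gamma$, and let $V$ be the volume under $\Gamma$. Kouchnirenko \cite{K} proved that the colength of the ideal $(z_1\partial_1f,\ldots,z_n\partial_nf)$ is at least $n!\,V$, and that the Milnor number of $f$ is at least its Newton number $\nu(f)$. Both bounds are attained when $f$ is non-degenerate. In that case the diagram also determines the Milnor fibration (Oka \cite{O}) and the zeta function of the monodromy (Varchenko \cite{V}).

For non-isolated singularities, the Milnor number gives way to the L\^e numbers of Massey \cite{M}. Eyral, Oleksik and R\'o\.zycki \cite{EOR} computed these numbers, in the given coordinates, for non-degenerate functions. However, non-degeneracy forces the critical locus into the coordinate hyperplanes. As soon as the critical locus meets the torus $(\cc^*)^n$, the function is degenerate and none of these theorems applies.

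In this paper we make no assumption on the critical locus. We attach to $f$ a finite number $\lambda_\Gamma(f)$, equal to Kouchnirenko's colength whenever the latter is finite, and prove that
\[
\lambda_\Gamma(f)\geq n!\,V.
\]
Equality holds if and only if $f$ satisfies an approximate Euler identity, a property that we call \emph{Newton regularity}. The Milnor fibration of a Newton regular function is determined by its principal part, and its zeta function is given by a formula of Varchenko's type (Theorem \ref{mt}). Newton regular functions include the non-degenerate ones, the weighted homogeneous ones, and generic compositions of an arbitrary homogeneous polynomial with non-degenerate functions.

Our second theorem concerns the generic L\^e numbers $\lambda^k$ themselves. It extends the Milnor--Orlik formula \cite{MO} to a pair of sharp inequalities (Theorem \ref{mt2}). Among the corollaries are a bound for the Betti numbers of the Milnor fibre of any weighted homogeneous polynomial, and a form of the inequality $\mu\geq\nu$ valid for every convenient function.

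The closest earlier results are the following. For equal weights, the inequalities of Theorem \ref{mt2} reduce to Massey's Pl\"ucker formula and the accompanying inequality \cite[Chapter 4]{M}. For isolated singularities, the case of equality is due to Furuya and Tomari \cite{FT}. Milnor fibrations of products of non-degenerate functions were studied by Eyral and Oka \cite{EO}. Our main tools are the bigraded multiplicities of Achilles and Manaresi \cite{AM} and Teissier's principle of specialization of integral dependence \cite{T}.

These results have limits. For a degenerate function we obtain inequalities, not formulas for the individual L\^e numbers. Our topological conclusions concern the Milnor fibration and not the embedded topological type, and they do not settle the equisingularity conjectures which motivate the study of L\^e numbers.

Sections \ref{s2} and \ref{s3} contain the definitions. The theorems are stated in Section \ref{s4} and their corollaries in Section \ref{s5}. Examples are given in Section \ref{s6}, and the proofs occupy Sections \ref{s7}--\ref{s9}.

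\section{L\^e numbers and normal cones}\label{s2}

We write $\mathcal O=\cc\{z_1,\ldots,z_n\}$, $\mathfrak m$ for its maximal ideal, and $\partial_i=\partial/\partial z_i$. The Samuel multiplicity of an ideal $\mathfrak a$ on a germ $Z$ is $e(\mathfrak a;Z)$. The sum of the moduli of a finite set of generators of $\mathfrak a$ is denoted by $|\mathfrak a|$.

\subsection{Deformation to the normal cone}
Let $g=(g_1,\ldots,g_n)$ be a non-zero $n$-tuple in $\mathfrak m$. We denote by $\G=\G(g)$ the closure of
\[
\{(z,\xi,\varepsilon)\in\cc^n\times\cc^n\times\cc\,;\ \varepsilon\xi=g(z),\ \varepsilon\neq0\},
\]
with $z$ near $0$. It is irreducible of dimension $n+1$ and contains the \emph{axis} $z=\xi=0$. For $\varepsilon\neq0$, the fibre $\G_\varepsilon$ is the graph of $g/\varepsilon$. The fibre $\G_0$ is the normal cone of the ideal $(g)$, with ring
\[
\bigoplus_{j\geq0}(g)^j/(g)^{j+1}=\mathcal O[\xi]/\mathcal I .
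\]
The ideal $\mathcal I$ is homogeneous in $\xi$.

\subsection{L\^e numbers}
Let $0\neq f\in\mathfrak m^2$, and let $J=(\partial_1f,\ldots,\partial_nf)$. We denote by $\lambda^k$ the L\^e numbers of $f$ at $0$ in generic linear coordinates \cite{M}. They vanish when $k$ exceeds the dimension of the critical locus. They are the Segre numbers of $J$ \cite{GG}, and hence, by \cite{AR}, the multiplicities of \cite{AM} (see also \cite[Section 2]{JPA}). That is, for large $u$ and $v$,
\begin{equation}\label{hilb}
\sum_{j\leq v}\dim\frac{J^j}{\mathfrak m^{u+1}J^j+J^{j+1}}
=\sum_k\lambda^k\frac{u^kv^{n-k}}{k!\,(n-k)!}+\text{terms of lower degree}.
\end{equation}
The reduced Betti numbers of the Milnor fibre $F$ satisfy
\begin{equation}\label{morse}
\tilde b_{n-1-k}(F)\leq\lambda^k
\end{equation}
(see \cite[Chapters 3 and 10]{M}).

\subsection{Equimultiplicity}
Let $\N$ be an ideal on $\G$ whose zero set is the axis.

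\begin{tw}[{\cite[Chapter I, \S5]{T}, \cite{L}}]\label{teis}
For small $\varepsilon\neq0$ we have $e(\N;\G_0)\geq e(\N;\G_\varepsilon)$. Equality holds if and only if the fibre over the origin of the blow-up of $\N$ has dimension at most $n-1$.
\end{tw}

\begin{lem}\label{spec}
Assume that equality holds. Let $\varphi$ be meromorphic on $\G$, holomorphic where $\varepsilon\neq0$, with $|\varphi|\leq C|\N|^j$. Suppose that $|\varphi|/|\N|^j\to0$ along every arc which ends at a point of the axis other than the origin and is not contained in the axis. Then $|\varphi|/|\N|^j\to0$ at the origin.
\end{lem}

\begin{proof}
On the normalized blow-up, $\varphi$ is a holomorphic section of the invertible sheaf $\N^j$. It vanishes on the exceptional divisor outside the fibre over the origin. The divisor has pure dimension $n$, so this fibre is nowhere dense in it. Hence the section vanishes on the whole divisor.
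\end{proof}

\section{Newton diagram and Newton regular functions}\label{s3}

\subsection{Diagrams}
By a \emph{diagram} $\Gamma$ we mean the union of the compact faces of a polyhedron $\Gamma_{\!+}=\Gamma_{\!+}+\rr_+^n\subseteq\rr^n_+\setminus\{0\}$ which has rational vertices and meets every coordinate axis. The Newton diagram of a convenient function is an example. We write $\Gamma_{\!-}$ for the cone over $\Gamma$ with vertex $0$. For $X\subseteq\rr^n_+$ and $I\subseteq\{1,\ldots,n\}$, we put $X^I=X\cap\rr^I$ and
\[
\nu(X)=\sum_I(-1)^{n-|I|}\,|I|!\,\Vol_{|I|}(X^I).
\]
The Newton number of a function with Newton diagram $\Gamma$ is $\nu(\Gamma_{\!-})$.

Every face of $\Gamma$ lies in a \emph{facet}, that is, a face $\Delta$ of dimension $n-1$. Let $w_\Delta$ be the vector with $\langle w_\Delta,\cdot\rangle=1$ on $\Delta$, so that $\langle w_\Delta,\cdot\rangle\geq1$ on $\Gamma_{\!+}$. We set
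\[
Df=(z_1\partial_1f,\ldots,z_n\partial_nf),\qquad E_\Delta f=\langle w_\Delta,Df\rangle .
\]
Let $M$ be the least common denominator of the vertices $\alpha$ of $\Gamma$, and put
\[
\rho(z)=\Big(\sum_\alpha|z^{M\alpha}|^2\Big)^{1/2M}.
\]
For a face $\sigma$, the function $\rho_\sigma$ is defined in the same way from the vertices of $\sigma$.

Suppose that the support of $f$ lies in $\Gamma_{\!+}$. The sum of the terms of $f$ on $\sigma$ is $f_\sigma$, and the sum of its terms on $\Gamma$ is its \emph{principal part}.

An \emph{arc} is a non-constant analytic germ $\gamma\colon(\cc,0)\to(\cc^n,0)$, and $\ord$ denotes the order along it. The points of $\Gamma_{\!+}$ at which $\ord z^\alpha$ is smallest form a face $\sigma(\gamma)$ of $\Gamma$, and this smallest value is $\ord\rho$. Differentiating $f\circ\gamma$ gives $\ord f\geq\ord Df\geq\ord\rho$. By the valuative criterion,
\begin{equation}\label{bl}
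|f|\leq C|Df|\leq C'\rho\quad\text{near }0.
\end{equation}
Since $f-E_\Delta f$ has no term on $\Delta$, we also have
\begin{equation}\label{eul}
\ord(f-E_\Delta f)>\ord\rho\quad\text{if }\Delta\supseteq\sigma(\gamma).
\end{equation}

\subsection{The Newton--L\^e number}
Let $f$ be convenient with Newton diagram $\Gamma$. Let $\mathfrak n$ be the ideal generated by the monomials at the vertices of $\Gamma$. Recall that $e(\mathfrak n;\cc^n)=n!\Vol_n(\Gamma_{\!-})$.

\begin{df}
The \emph{Newton--L\^e number} of $f$ is
\[
\lambda_\Gamma(f)=e\big(\mathfrak n+(\xi_1,\ldots,\xi_n);\ \G(Df)_0\big).
\]
\end{df}

It is the sum of the coefficients obtained in \eqref{hilb} when $J$ and $\mathfrak m$ are replaced by $(Df)$ and $\mathfrak n$. If $(Df)$ is $\mathfrak m$-primary, then the ring of $\G(Df)_0$ is $(\mathcal O/(Df))[\xi]$, and $\lambda_\Gamma(f)=\dim\mathcal O/(Df)$.

\subsection{Newton regularity}

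\begin{df}
A convenient function $f$ is \emph{Newton regular} if, for every arc $\gamma$ with $f\circ\gamma\not\equiv0$, there is a facet $\Delta\supseteq\sigma(\gamma)$ of its Newton diagram such that
\[
\ord(f-E_\Delta f)>\ord Df .
\]
\end{df}

Non-degeneracy means that $\ord Df=\ord\rho$ on every arc, so it implies Newton regularity by \eqref{eul}. A convenient weighted homogeneous polynomial is Newton regular whatever its singularities, because $f=E_\Delta f$.

\section{The main theorems}\label{s4}

Let $\zeta_f(t)=\prod_j\det(1-tT\,|\,H^j(F))^{(-1)^j}$, where $T$ is the monodromy. For a face $\sigma$ of $\Gamma^I$ of dimension $|I|-1$, let $m_\sigma$ be its lattice distance from the origin in $\mathbb Z^I$, and put
\[
\chi_\sigma=\frac1{m_\sigma}\,\chi\big(\{z\in(\cc^*)^I\,;\ f_\sigma(z)=1\}\big).
\]

\begin{tw}\label{mt}
Let $f\colon(\cc^n,0)\to(\cc,0)$ be any convenient analytic function, with Newton diagram $\Gamma$.
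\begin{enumerate}
\item We have $\lambda_\Gamma(f)\geq n!\Vol_n(\Gamma_{\!-})$.
\item Equality holds if and only if $f$ is Newton regular.
\item Newton regular functions with the same principal part have isomorphic Milnor fibrations.
\item If $f$ is Newton regular, then
\[
\zeta_f(t)=\prod_{I\neq\emptyset}\ \prod_{\substack{\sigma\subseteq\Gamma^I\\ \dim\sigma=|I|-1}}(1-t^{m_\sigma})^{\chi_\sigma}.
\]
\end{enumerate}
\end{tw}

Now let $d_1\geq\cdots\geq d_n>1$ be rational numbers, and give $z_i$ the weight $w_i=1/d_i$. The next statement does not assume that $f$ is convenient.

\begin{tw}\label{mt2}
Let $f\in\mathfrak m^2$ have weighted order $1$ and weighted initial form $f_w$.
\begin{enumerate}
\item We have
\[
\sum_k(d_1-1)\cdots(d_k-1)\,\lambda^k\ \geq\ \prod_{i=1}^n(d_i-1).
\]
\item If equality holds in \textup{(1)}, then $f$ and $f_w$ have isomorphic Milnor fibrations.
\item If $f=f_w$, then
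\[
\sum_k(d_{n-k+1}-1)\cdots(d_n-1)\,\lambda^k\ \leq\ \prod_{i=1}^n(d_i-1).
\]
\end{enumerate}
\end{tw}

In both sums the coefficient of $\lambda^0$ is $1$. For an isolated singularity, (1) and (3) together give the Milnor--Orlik formula. The two theorems are proved in Sections \ref{s7} and \ref{s8}.

\section{Corollaries}\label{s5}

\begin{wn}\label{c1}
Let $f\in\mathfrak m^2$ be a non-zero weighted homogeneous polynomial of degree $1$ for the weights $1/d_i$, with arbitrary singularities. Then
\[
\sum_{j=1}^n\frac{\tilde b_{j-1}(F)}{(d_1-1)\cdots(d_j-1)}\leq1 .
\]
If $d_n\geq2$, then $\sum_j\tilde b_j(F)\leq\prod_i(d_i-1)$. If $d_n>2$, this last inequality is an equality exactly when the singularity is isolated.
\end{wn}

To see this, divide Theorem \ref{mt2}(3) by its right-hand side and apply \eqref{morse}. If $d_n\geq2$, the coefficients of the $\lambda^k$ in (3) are at least $1$. If $d_n>2$, they exceed $1$ for $k\geq1$. Equality then forces $\lambda^k=0$ for all $k\geq1$, which means that the singularity is isolated. The converse is the Milnor--Orlik formula.

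The next corollary bounds the L\^e numbers from both sides by Newton numbers. It is proved in Section \ref{s9}.

\begin{wn}\label{c2}
\begin{enumerate}
\item Let $f\in\mathfrak m^2$ be convenient, and let $\alpha_1\geq\cdots\geq\alpha_n$ be the intercepts of its Newton diagram with the axes. Then
\[
\nu(f)\leq\sum_k(\alpha_1-1)\cdots(\alpha_k-1)\,\lambda^k .
\]
\item Let $f$ be a non-constant polynomial and $\alpha\geq2$ an integer. Let $P\subseteq\rr^n_+$ be a lattice polytope containing the support of $f$, the origin and the points $\alpha e_1,\ldots,\alpha e_n$. Then, at every critical point of $f$,
\[
\sum_j\tilde b_j(F)\leq\sum_k(\alpha-1)^k\lambda^k\leq\nu(P).
\]
\end{enumerate}
\end{wn}

Part (1) should be compared with the identity underlying \cite[Section 7]{EOR}, which requires non-degeneracy and sufficiently large exponents.

\section{Examples}\label{s6}

\subsection{Newton regular functions with a general diagram}
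Let $\Gamma'$ be a diagram with integral vertices. Let $g=(g_1,\ldots,g_r)$ be functions with Newton diagram $\Gamma'$ and generic principal parts. By Sard's theorem, for every face $\sigma$ the map $g_\sigma\colon(\cc^*)^n\to\cc^r$ is a submersion along its zero set.

\begin{prop}
Let $\Phi_0$ be any non-zero homogeneous polynomial of degree $m\geq1$ on $\cc^r$, and let $\Phi=\Phi_0\circ L$ with $L\in GL_r(\cc)$ generic. Then $f=\Phi\circ g$ is Newton regular, with Newton diagram $m\Gamma'$.
\end{prop}

\begin{proof}
For generic $L$, the polynomial $\Phi$ does not vanish at the coefficient vectors of the vertices of $\Gamma'$. So the diagram of $f$ is $m\Gamma'$.

Consider the incidence variety $\{([b],[c])\,;\ \langle b,c\rangle=0\}$. It has dimension $2r-3$, and $GL_r(\cc)$ acts transitively on it. The closure of the graph of $[b]\mapsto[\nabla\Phi(b)]$ meets it in dimension at most $r-2$. For each $\sigma$, the pairs $([g_\sigma(a)],[c])$ with $\langle c,dg_\sigma(a)\rangle=0$ lie in it, by Euler's identity. They form a set of dimension at most $r-2$, because the contact form $\langle c,db\rang$ vanishes on this set. By Kleiman's transversality theorem, these two sets are disjoint for generic $L$. (For $r=1$ they are empty.)

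Take an arc with $f\circ\gamma\not\equiv0$. Let $a$ be its vector of leading coefficients, $\sigma$ its face in $\Gamma'$, and $\ell$ the order of the monomials of $\sigma$. Write $\nabla\Phi(g(\gamma(t)))=t^pc+\cdots$ with $c\neq0$. Then $\langle c,dg_\sigma(a)\rangle\neq0$. This follows from the disjointness above if $g_\sigma(a)\neq0$, and from the submersion property otherwise. Hence $\ord Df=p+\ell$. On the other hand, for a facet $\Delta\supseteq\sigma$ of $\Gamma'$,
\[
f-E_{m\Delta}f=\frac1m\sum_j\partial_j\Phi(g)\,(g_j-E_\Delta g_j),
\]
and this has order greater than $p+\ell$ by \eqref{eul}.
\end{proof}

\subsection{A calculation of L\^e numbers}
Take $h=z_1^5+z_2^5+z_1^3z_2^3$ and $f=h^2+z_3^{10}$. The critical locus of $f$ consists of five smooth branches, each with transversal Milnor number $9$, so $\lambda^1=45$. The Milnor fibre of $h^2$ consists of two copies of that of $h$, and $\mu(h)=16$. Its reduced Euler characteristic is therefore $-31$. The Sebastiani--Thom theorem gives $\lambda^0-\lambda^1=9\cdot31$, that is, $\lambda^0=324$.

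With $d_1=d_2=d_3=10$ we find $324+9\cdot45=9^3$. By Theorem \ref{mt2}(2), $f$ has the Milnor fibration of $(z_1^5+z_2^5)^2+z_3^{10}$.

\subsection{Sharpness}
Let the $d_i$ be integers. The function $z_{k+1}^{d_{k+1}}+\cdots+z_n^{d_n}$ gives equality in Theorem \ref{mt2}(1). The function $z_1^{d_1}+\cdots+z_{n-k}^{d_{n-k}}$ gives equality in Theorem \ref{mt2}(3) and in the first inequality of Corollary \ref{c1}. In each case $\lambda^k$ is the only non-zero L\^e number, so none of the coefficients can be improved.

\section{Proof of Theorem \ref{mt}}\label{s7}

Let $\G=\G(Df)$ and $\N=\mathfrak n+(\xi)$.

\subsection{Proof of (1)}
For $\varepsilon\neq0$, the restriction of $\N$ to $\G_\varepsilon\simeq\cc^n$ is $\mathfrak n+(Df)$. By \eqref{bl}, this ideal is integral over $\mathfrak n$. So $e(\N;\G_\varepsilon)=n!\Vol_n(\Gamma_{\!-})$, and Theorem \ref{teis} gives (1).

\subsection{Equality implies Newton regularity}
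Take an arc $\gamma$ with $f\circ\gamma\not\equiv0$. Put $\sigma=\sigma(\gamma)$, $p=\ord Df$ and $\ell=\ord\rho$. If $p=\ell$, we conclude by \eqref{eul}. Suppose that $p>\ell$, and consider
\[
\varphi=\prod_{\alpha\text{ vertex of }\sigma}z^\alpha\ \cdot\prod_{\Delta\supseteq\sigma}\frac{f-E_\Delta f}{\varepsilon}.
\]
Let $j$ be the number of factors. By \eqref{bl}, each factor is $O(|\N|)$ on $\G$.

Consider an arc in $\G$ ending at a point of the axis with $\varepsilon\neq0$. Let $\Delta'$ be a facet containing the face of its $z$-component. If $\Delta'\supseteq\sigma$, the factor indexed by $\Delta'$ is $o(|\N|)$ along this arc, by \eqref{eul}. Otherwise some vertex $\alpha$ of $\sigma$ lies outside $\Delta'$, and $z^\alpha=o(|\N|)$. Lemma \ref{spec} therefore gives $\varphi=o(|\N|^j)$ at the origin.

Lift $\gamma$ to $\G$ by setting $\varepsilon=t^{p-\ell}$. Along the lift, $\N$ has order $\ell$, and so has each factor $z^\alpha$. Hence some factor $(f-E_\Delta f)/\varepsilon$ has order greater than $\ell$. This means that $\ord(f-E_\Delta f)>p$.

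\subsection{Newton regularity implies equality}
Suppose that $f$ is Newton regular and that the inequality is strict. By Theorem \ref{teis}, the fibre over the origin of the blow-up of $\N$ has dimension $n$.

Let $Y$ be the normalized blow-up of $\mathfrak n\cdot(Df)$ in $\cc^n$, and let $Y_0$ be its fibre over $0$. The maps $A=[z^\alpha]_\alpha$ and $B=[Df]$ to projective spaces are holomorphic on $Y$. By \eqref{bl}, the ratio $|Df|/\rho$ is bounded on $Y$ and vanishes on an effective divisor $Z$.

Every point of the fibre of the blow-up of $\N$ is a limit of points $[z^\alpha:Df/\varepsilon]$, where $\varepsilon\to0$ and $z$ tends to some $y\in Y_0$. If $y\notin Z$, this limit is $[0:B(y)]$. If $y\in Z$, it lies on the line joining $[A(y):0]$ to $[0:B(y)]$. Hence $Y_0\cap Z$ has a component of dimension $n-1$ on which $(A,B)$ has generic rank $n-1$.

Near a generic point of this component, choose coordinates $(t,y)$ on $Y$ in which it is given by $t=0$. Write
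\[
z_i=t^{v_i}a_i(y)+\cdots,\qquad Df=t^p\eta(y)+\cdots,\qquad f=t^pu(y)+\cdots,
\]
where $v_i>0$, $a_i\neq0$ and $\eta\neq0$, while $u$ may vanish identically. Let $\sigma$ be the face of $\Gamma$ on which $\langle v,\cdot\rangle$ takes its minimum $\ell$. As the component lies in $Z$, we have $p>\ell$. The identity $df=\sum_i(z_i\partial_if)\,dz_i/z_i$ yields
\begin{equation}\label{lag}
\langle v,\eta\rangle=pu,\qquad\sum_i\eta_i\,\frac{da_i}{a_i}=du .
\end{equation}
Apply Newton regularity to the arcs $y=\text{constant}$. There are finitely many facets, so a single facet $\Delta\supseteq\sigma$ satisfies $\langle w_\Delta,\eta\rangle=u$ identically.

We now define a map $\Psi(s,r,y)$ to $T^*(\cc^*)^n=(\cc^*)^n\times\cc^n$, on which the Liouville form is $\sum\eta_i\,dz_i/z_i$.
\begin{itemize}
\item If $u\equiv0$, set $\Psi=(e^{sv}a(y),\,e^r\eta(y))$. By \eqref{lag}, the Liouville form pulls back to $0$.
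\item If $u\not\equiv0$, set $\Psi=(e^{sv+rw_\Delta}a(y),\,\eta(y)/u(y))$. The Liouville form pulls back to the closed form $p\,ds+dr+du/u$. Moreover $v$ and $w_\Delta$ are independent. Otherwise $v=\ell w_\Delta$, and \eqref{lag} would give $p=\ell$.
\end{itemize}
In both cases $\Psi$ is isotropic, so its rank is at most $n$. Also, the vectors $\partial\Psi/\partial s$ and $\partial\Psi/\partial r$ are independent. The map $(A,B)=([a^\alpha]_{\alpha\in\sigma},[\eta])$ factors through $\Psi$ and does not depend on $s$ or $r$. So its rank is at most $n-2$, a contradiction. This proves (2).

\subsection{Milnor fibrations}
In this subsection $\Gamma$ is any diagram such that $\Gamma_{\!+}$ contains the support of $f$. As usual, the Milnor fibration may be computed in the sets $\{\rho\leq r\}$ in place of balls. Put
\[
\bar\alpha(z)=\rho^{-2M}\sum_\alpha|z^{M\alpha}|^2\,\alpha,\qquad\text{so that}\qquad 2\,\partial\log\rho=\sum_i\bar\alpha_i\,\frac{dz_i}{z_i}.
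\]
Along an arc $\gamma$, the vector $\bar\alpha$ tends to a point of $\sigma(\gamma)$. A point with $f\neq0$ is critical for the restriction of $\rho$ to the fibre of $f$ if and only if
\begin{equation}\label{crit}
df=2\kappa f\,\partial\log\rho\quad\text{for some }\kappa\in\cc .
\end{equation}
In that case $Df=\kappa f\bar\alpha$. We say that $f$ has \emph{property} (T) if, for some $\delta>0$, no point near $0$ with $0<|f|\leq\delta\rho$ satisfies \eqref{crit}.

\begin{lem}\label{arc}
If \textup{(T)} fails, there is an arc with $\ord\rho<\ord f<\infty$, on which \eqref{crit} holds for $t>0$ with $\kappa$ bounded, and such that
\[
\ord Df=\ord f=\ord(f-E_\Delta f)\quad\text{for every facet }\Delta .
\]
\end{lem}

\begin{proof}
The curve selection lemma gives a real analytic arc on which \eqref{crit} holds, $f\neq0$ and $|f|/\rho\to0$. Along it,
\[
t\,\frac{d}{dt}\log f=\kappa\sum_i\bar\alpha_i\,\frac{tz_i'}{z_i},
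\]
the sum being over the coordinates which are not identically zero. This sum tends to $\ord\rho$, so $\kappa\to\ord f/\ord\rho>1$. Hence $\ord Df=\ord f$. Finally, $E_\Delta f/f=\kappa\langle w_\Delta,\bar\alpha\rangle$ has a finite limit greater than $1$.
\end{proof}

\begin{lem}\label{fib}
Let $K$ be large, and then let $c>0$ be small. The map
\begin{equation}\label{inner}
f\colon\{|f|=c,\ \rho\leq Kc\}\longrightarrow\{x\in\cc\,;\ |x|=c\}
\end{equation}
is a fibration whose isomorphism class depends only on the principal part of $f$. If $f$ has property \textup{(T)}, it is isomorphic to the Milnor fibration.
\end{lem}

\begin{proof}
The semialgebraic functions $\rho_\sigma/|f_\sigma|$ on $(\cc^*)^n\setminus\{f_\sigma=0\}$ have finitely many critical values. Take $K$ larger than all of them.

Let $f'$ have the same principal part as $f$, and put $h_s=f+s(f'-f)$ for $s\in[0,1]$. Both $f'-f$ and $D(f'-f)$ are $o(\rho)$. By \eqref{bl}, $h_s$ has no critical point near $0$ with $0<\rho\leq K|h_s|$.

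We claim that, near $0$, no point with $\rho=K|h_s|\neq0$ satisfies \eqref{crit} for $h_s$. Otherwise, curve selection in $(z,s)$ gives an arc of such points. Let $a$ be its vector of leading coefficients and $\sigma$ its face. In the limit, $\rho_\sigma(a)=K|f_\sigma(a)|$, and $(Df_\sigma/f_\sigma)(a)$ is proportional to $\lim\bar\alpha$. Both vectors pair to $1$ with $w_\Delta$ for a facet $\Delta\supseteq\sigma$, so they are equal. This says that $K$ is a critical value of $\rho_\sigma/|f_\sigma|$, which we excluded.

By Ehresmann's theorem for manifolds with boundary, the maps \eqref{inner} for the functions $h_s$ are isomorphic fibrations.

Now assume (T), and take $K>1/\delta$. For $c\ll r\ll1$, the map $(f,\rho)$ is a submersion on $\{|f|=c,\ Kc\leq\rho\leq r\}$. So the Milnor fibration is obtained from \eqref{inner} by adding a collar.
\end{proof}

By Lemma \ref{arc}, a Newton regular function has property (T). Assertion (3) now follows from Lemma \ref{fib}.

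\subsection{Proof of (4)}
We apply the method of \cite{V} to the fibration \eqref{inner}. Take a regular subdivision of the dual fan of $\Gamma$ which does not subdivide the proper faces of $\rr^n_+$, and let $E_i$ be the exceptional divisors of the associated toric modification.

On this modification the function $|f|^2/\rho^2$ is real analytic. Where it does not vanish, $f$ is a unit times a monomial in the local equations of the $E_i$, with exponents $m_i$, say. Let $E_i^\circ$ be the set of points of $E_i$ which lie on no other $E_j$ and at which $|f|/\rho\neq0$. For large $K$, the level set $|f|/\rho=1/K$ is transverse to the strata of $\bigcup E_i$, and $E_i^\circ$ deformation retracts onto its subset $|f|/\rho\geq1/K$. A'Campo's computation for a normal crossing degeneration \cite{AC} then gives
\[
\zeta_f(t)=\prod_i(1-t^{m_i})^{\chi(E_i^\circ)} .
\]

Decompose $E_i^\circ$ according to the torus orbits. An orbit which meets it corresponds to a cone spanned by the ray of $E_i$ and by coordinate vectors $e_j$, $j\notin I$. This orbit has dimension $|I|-1$, and it meets $E_i^\circ$ in the complement of $\{f_\sigma=0\}$, where $\sigma\subseteq\Gamma^I$ is the face determined by the cone.

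If $\dim\sigma<|I|-1$, a one-dimensional torus acts freely on this complement, so its Euler characteristic is $0$. Each face of $\Gamma^I$ of dimension $|I|-1$ occurs for exactly one orbit. For that orbit $m_i=m_\sigma$, since the cone is regular. The complement is then the quotient of $\{f_\sigma=1\}\subseteq(\cc^*)^I$ by a free action of $\mathbb Z/m_\sigma$, so its Euler characteristic is $\chi_\sigma$. \qed

\section{Proof of Theorem \ref{mt2}}\label{s8}

Let now $\G=\G(\nabla f)$, and let $\mathcal O[\xi]/\mathcal I$ be the ring of $\G_0$. Give $z_i$ the weight $w_i$ and $\xi_i$ the weight $1-w_i$. Let $\mathfrak a_N$ be the ideal generated by the monomials of weight at least $N$. For any non-zero $f\in\mathfrak m^2$, set
\[
e_w=\lim_{N\to\infty}\frac{n!}{N^n}\dim\frac{\mathcal O[\xi]}{\mathcal I+\mathfrak a_N},\qquad
\lambda_w(f)=e_w\prod_i(1-w_i).
\]
Fix an integer $R\geq1$ such that all the numbers $R/w_i$ and $R/(1-w_i)$ are integers, and let
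\[
\N=\big(z_i^{R/w_i},\ \xi_i^{R/(1-w_i)}\,;\ 1\leq i\leq n\big).
\]
Since $\N^j\subseteq\mathfrak a_{Rj}\subseteq\N^{j-2n}$, the limit exists and $e(\N;\G_0)=R^ne_w$.

\begin{lem}\label{mon}
We have $\lambda_w(f)\leq\sum_k(d_1-1)\cdots(d_k-1)\lambda^k$, with equality if all the $d_i$ are equal. If $f$ is weighted homogeneous of degree $1$, we also have $\lambda_w(f)\geq\sum_k(d_{n-k+1}-1)\cdots(d_n-1)\lambda^k$.
\end{lem}

\begin{proof}
Let $\mathcal I'\subseteq\cc[z,\xi]$ be the bihomogeneous ideal generated by the forms of lowest degree in $z$ of the $\xi$-homogeneous elements of $\mathcal I$. Let $\mathcal I''$ be a monomial initial ideal of $\mathcal I'$. The components of dimension $n$ of $\mathcal I''$ are coordinate spaces, with coordinates $z_i$ ($i\in A$) and $\xi_i$ ($i\in B$), where $|A|+|B|=n$. Denote their multiplicities by $m_{A,B}$.

The left-hand side of \eqref{hilb} is the number of monomials outside $\mathcal I''$ of degree at most $u$ in $z$ and at most $v$ in $\xi$. Comparing leading terms gives
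\[
\lambda^k=\sum_{|A|=k}m_{A,B}.
\]
As $\mathfrak a_N$ is a monomial ideal, the initial ideal of $\mathcal I+\mathfrak a_N$ contains $\mathcal I''+\mathfrak a_N$. So the colength of $\mathcal I+\mathfrak a_N$ is at most that of $\mathcal I''+\mathfrak a_N$. Counting monomials, we obtain
\begin{equation}\label{sum}
\lambda_w(f)\leq\sum_{A,B}m_{A,B}\,\frac{\prod_{i\notin B}(1-w_i)}{\prod_{i\in A}w_i}.
\end{equation}
If $|A|=k$, both products have $k$ factors. Their quotient is therefore at most $(d_1-1)\cdots(d_k-1)$ and at least $(d_{n-k+1}-1)\cdots(d_n-1)$.

It remains to observe that \eqref{sum} is an equality in two cases. If $f$ is weighted homogeneous of degree $1$, then $\mathcal I$ is weighted homogeneous, and passing to initial ideals preserves its weighted Hilbert function. If the $d_i$ are equal, then in each $\xi$-degree the weight filtration is the $\mathfrak m$-adic one, whose Hilbert function is also preserved.
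\end{proof}

\subsection{Proof of (1)}
The derivative $\partial_if$ has weighted order at least $1-w_i$. So, for $\varepsilon\neq0$, the restriction of $\N$ to $\G_\varepsilon$ is integral over $(z_1^{R/w_1},\ldots,z_n^{R/w_n})$. Its multiplicity is thus $R^n/\prod w_i$. Theorem \ref{teis} gives
\begin{equation}\label{low}
\lambda_w(f)\geq\prod_i(d_i-1),
\end{equation}
and (1) follows from Lemma \ref{mon}.

\subsection{Proof of (2)}
Let $\Gamma$ be the simplex with vertices $d_ie_i$, and put $Ef=\langle w,Df\rangle$. The principal part of $f$ is $f_w$. Since $Ef_w=f_w$, Lemma \ref{arc} shows that $f_w$ has property (T). By Lemma \ref{fib}, it suffices to prove (T) for $f$.

Equality in (1) forces equality in \eqref{low}, so we may apply Lemma \ref{spec} to
\[
\varphi=\big((f-Ef)/\varepsilon\big)^R .
\]
By \eqref{bl}, we have $|\varphi|\leq C(\sum|z_i\xi_i|)^R\leq C'|\N|$. Moreover $\varphi=o(|\N|)$ at the points of the axis with $\varepsilon\neq0$, because $f-Ef$ has weighted order greater than $1$. Hence $\varphi=o(|\N|)$ at the origin.

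Suppose that (T) fails, and take the arc of Lemma \ref{arc}. The function $\rho$ is weighted homogeneous of degree $1$ and smooth outside $0$, so \eqref{crit} gives $|\partial_if|\leq C|f|\rho^{-w_i}$ along this arc. Lift the arc to $\G$ by setting $\varepsilon=|f|/\rho$, which tends to $0$. Then $|\xi_i|\leq C\rho^{1-w_i}$, so the lift tends to the origin and $|\N|\leq C\rho^R$ on it. Therefore $f-Ef=o(\varepsilon\rho)=o(|f|)$, which contradicts Lemma \ref{arc}.

\subsection{Proof of (3)}
If $f=f_w$, the ideal $J$ is weighted homogeneous and $\xi_i$ has the weight of $\partial_if$. So $\bigoplus J^j/J^{j+1}$ has the same weighted Hilbert function as $\cc[z]$. Thus $e_w=1/\prod w_i$ and $\lambda_w(f)=\prod(d_i-1)$. We conclude by Lemma \ref{mon}. \qed

\section{Proof of Corollary \ref{c2}}\label{s9}

We keep the notation of Section \ref{s8}.

\begin{lem}\label{count}
Let $0\neq f\in\mathfrak m^2$, and suppose that the $d_i$ are integers. Let $q$ be a generic weighted homogeneous polynomial of degree $1$. For small $\varepsilon\neq0$, the critical points of $f+\varepsilon q$ in a small fixed neighbourhood of $0$ are isolated, and the sum of their Milnor numbers is $\lambda_w(f)$.
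\end{lem}

\begin{proof}
We use the principle of Lagrangian specialization \cite{LT}: the special fibre of the closure of a one-parameter family of conormal varieties is a union of conormal varieties. Applied to the fibres of $f$, it shows that the support of $\G_0$ is such a union. The action $(z_i,\xi_i)\mapsto(t^{Rw_i}z_i,\,t^{R(1-w_i)}\xi_i)$ sends conormal varieties to conormal varieties. Hence the weighted tangent cone $C$ of $\G_0$ is a union of conormal varieties of weighted homogeneous subvarieties.

Choose a Whitney stratification of $\cc^n$, invariant under the weighted action, whose conormal bundles cover $C$. Suppose that $(z,-\nabla q(z))\in C$ with $z\neq0$. The Euler field is tangent to the stratum of $z$, so $q(z)=0$, and $\{q=0\}$ is not transverse to this stratum at $z$. Bertini's theorem excludes this, since the linear system of all such $q$ contains the monomials $z_i^{d_i}$.

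Thus the weighted homogeneous functions $\pi_i=\xi_i+\partial_iq$ vanish simultaneously on $C$ only at the origin. Consequently the powers $\pi_i^{R/(1-w_i)}$ generate an ideal on $\G_0$ with the same integral closure as $\N$, and
\[
e((\pi);\G_0)=e_w\prod_i(1-w_i)=\lambda_w(f).
\]
This is the degree of the finite map germ $(\pi,\varepsilon)\colon\G\to\cc^{n+1}$. Its fibre over $(0,\varepsilon)$, for $\varepsilon\neq0$, is the critical scheme of $f+\varepsilon q$.
\end{proof}

To prove (1), number the variables so that $\alpha_i$ is the intercept on the $i$th axis, and take $d_i=\alpha_i$. The monomials of $q$ lie in the Newton polyhedron of $f$, so $f+\varepsilon q$ has the same Newton diagram as $f$ for small $\varepsilon$. Kouchnirenko's inequality and Lemmas \ref{count} and \ref{mon} give
\[
\nu(f)\leq\mu(f+\varepsilon q)\leq\lambda_w(f)\leq\sum_k(\alpha_1-1)\cdots(\alpha_k-1)\,\lambda^k .
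\]

To prove (2), take all the $d_i$ equal to $\alpha$, in coordinates centred at the critical point. Then $q$ is a polynomial of degree $\alpha$, so the support of $f+\varepsilon q$ lies in $P$. By Lemmas \ref{count} and \ref{mon}, this polynomial has isolated critical points of total Milnor number $\sum_k(\alpha-1)^k\lambda^k$ near the given point. This total persists under a small generic perturbation with support in $P$. The perturbed polynomial is convenient and non-degenerate at infinity, with Newton polytope $P$, so the sum of all its Milnor numbers is $\nu(P)$ by \cite{K}. This proves the second inequality, and the first one follows from \eqref{morse}. \qed

\end{document}
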